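\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vr}{\vec r}
\newcommand{\vq}{\vec q}

\begin{document}

\title{Counting the atoms of a fluctuating Bose-Einstein condensate with light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The photons scattered from a short, nonresonant pulse into a ring of small angles are shown to count, in a single shot, the condensed atoms of a trapped, weakly interacting Bose gas. For $N$ atoms the random error is at most of order $N^{4/9}$, up to logarithms, for a plain count, and $N^{1/3+\epsilon}$ for a weighted count. Both are below the scale $N^{1/2}$ of the condensate fluctuations. The light therefore gives the variance and the distribution of the condensate number, and it distinguishes the microcanonical condensate from a nonfluctuating one. We also show that the exponent $1/3$ cannot be lowered.
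\end{abstract}

\maketitle

\section{Introduction}

The number $N_0$ of atoms in a Bose-Einstein condensate fluctuates, and the size of its fluctuations depends on the statistical ensemble \cite{review}. For the ideal gas in a harmonic trap the variance $\delta^2N_0$ is proportional to the total number of atoms $N$, with different coefficients in the canonical \cite{Politzer,CD} and microcanonical \cite{Navez} ensembles. The fluctuations have been observed \cite{Kristensen,Christensen}. In these experiments $N_0$ is obtained by fitting a model to images of the expanded cloud, and the fit brings errors of its own \cite{Vibel}.

An optical probe was proposed by Idziaszek, Rz\k{a}\.zewski and Lewenstein \cite{IRL}, who studied the scattering of short pulses on an ideal gas. They found that the variance of the number of photons separates a Poissonian condensate from a microcanonical one. It did not separate the microcanonical condensate from a condensate with no fluctuations at all. They left the role of interactions as the main open question. They also suggested that the different sizes of the condensate and of the thermal cloud might allow one to select the fluctuations of either by the choice of the angle.

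Light scattering was later related to atom statistics in optical lattices \cite{Mekhov}, and optical spectra have been used to find the condensed and thermal atom numbers \cite{Andersen}. Closest to our subject is the recent finding that the density correlations of the ideal trapped gas depend on the ensemble \cite{Augustynowicz}. For the interacting gas on a torus, in the grand canonical ensemble, the limit laws of $N_0$ and of the number of atoms in a given region are known \cite{DNN,DNR}. To our knowledge, none of these works gives an optical observable that follows $N_0$ with an error proved to be smaller than its fluctuations.

Here we construct such an observable, and so confirm the suggestion of Ref.~\cite{IRL} for the condensate. It follows $N_0$ from shot to shot. The estimate of the error includes repulsive interactions in the mean-field scaling and the photon shot noise, and it does not require knowledge of the distribution of $N_0$.

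The model is defined in Section II. In Section III we introduce the weighted number of photons and derive the main estimate. Section IV applies it to the variance and the distribution of $N_0$. In Section V we find the limit of precision of any sudden measurement, and Section VI contains conclusions. The many-body estimates are proved in the Appendices.

\section{The model}

We consider $N$ bosons in a spherical harmonic trap and use oscillator units with $k_B=1$. The Hamiltonian is
\begin{equation}
H=\sum_{i}h_0^{(i)}+V,\qquad h_0=\frac{p^2+r^2}{2},\qquad
V=\frac1N\sum_{i<j}v(\vr_i-\vr_j).
\end{equation}
The potential $v$ is even and continuous, and it may depend on $N$. With $\tilde v$ its Fourier transform and $g$ a fixed number, we assume
\begin{equation}
v\ge0,\qquad \tilde v\ge0,\qquad \int v\,d^3r\le g,\qquad v(0)\le N^{1/2}.
\label{pot}
\end{equation}
The ideal gas is included. So is the family $v=N^{3\alpha}v_1(N^\alpha\vr)$ with $0\le\alpha<1/6$ and, for example, a Gaussian $v_1$. For $\alpha>0$ it tends to a contact potential. The interaction energy per atom is of the order of the level spacing, so the shape of the condensate is changed by a finite amount.

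The temperature $T=1/\beta$ is such that $T/T_c$ stays in a fixed closed subinterval of $(0,1)$, where $T_c=[N/\zeta(3)]^{1/3}$. Thus $N$ is of order $T^3$, and it is always taken large. The letters $C$ and $c$ denote positive constants. They depend only on $g$, on this interval, and on the integer $M$ introduced in Section III.

To define the condensate we use the Hartree operator
\begin{equation}
h=h_0+U,\qquad U=v*\mu ,
\label{hartree}
\end{equation}
where $N\mu$ is the canonical mean density of $N$ independent bosons with the one-body Hamiltonian $h$. Appendix A shows that an even solution exists. Let $\varphi$ be the ground state of $h$ and $e_0$ its energy. We write $P=|\varphi\rangle\langle\varphi|$, $Q=1-P$, $h'=h-e_0$, and
\begin{equation}
N_0=\sum_iP^{(i)},\qquad \gamma=\frac{Q}{e^{\beta h'}-1},\qquad \bar N_0=N-\Tr\gamma .
\end{equation}
The Hartree operator only selects the orbital. All states below are states of the full interacting system. We shall see that the Penrose-Onsager definition of $N_0$ \cite{PO} leads to the same results.

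Let $\Gamma_T=e^{-\beta H}/Z$ be the canonical state. We allow any $N$-atom density matrix $\Gamma$ such that
\begin{equation}
\Gamma\le K\,\Gamma_T,\qquad \ln K\le N^{1/6},
\label{states}
\end{equation}
and we put
\begin{equation}
\sigma=1+v(0)^{1/3},\qquad \Lambda=\sigma+\ln K .
\end{equation}
The microcanonical state on an energy shell of unit width and canonical weight $p$ satisfies this condition with $K=e^\beta/p$. Here $K$ is a power of $N$ for all shells except a set whose total canonical weight is an arbitrarily high power of $1/N$. For the ideal gas it is so for every level within $T^{5/2}$ of the mean energy (see Appendix C). In these cases $\Lambda=O(\ln N)$ for a fixed potential, and $\Lambda=O(N^\alpha+\ln N)$ for the family above.

The light is treated in the approximation of Ref.~\cite{IRL}. The pulse is weak and far detuned, the atoms do not move while it lasts, and scattered photons are not scattered again. It travels along $z$ with wave number $k\ge1$. A photon emitted in the direction $\vec n$ corresponds to the momentum transfer $\vq=k(\vec n-\vec e_z)$. To leading order in the inverse detuning, the elastically scattered field is the vacuum field plus a multiple of
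\begin{equation}
\rho(\vq)=\sum_i e^{-i\vq\cdot\vr_i}.
\end{equation}
For given atomic positions the field is therefore coherent. The directions of the detected photons form a Poisson process with intensity
\begin{equation}
\kappa\,\mathcal P(\vec n)\,|\rho(\vq)|^2\,d\Omega .
\label{poisson}
\end{equation}
Here $\mathcal P=1-(\vec n\cdot\vec n_d)^2$ is the pattern of a dipole along $\vec n_d\perp\vec e_z$. The constant $\kappa$ contains the strength and duration of the pulse and the efficiency of the detector.

We work in the Heisenberg picture, with photon numbers taken after the pulse and $N_0$ before it. For a Hermitian operator $B$ we write $\|B\|=\langle B^2\rangle^{1/2}$, where the mean is taken in the initial state. The norm of the difference between a signal and the measured quantity is the usual root-mean-square error of a quantum measurement \cite{Ozawa}. The operator norm is denoted by $\|\cdot\|_{\rm op}$.

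\section{Weighted number of scattered photons}

The condensate has a size of order one, and the thermal cloud a size $T^{1/2}$. For $T^{-1/2}\ll q\ll1$ all condensed atoms radiate nearly in phase, while the mean field of the thermal atoms is small. We collect the photons from a ring in this range. Fix an integer $M\ge0$ and let
\begin{equation}
\nu=\frac1{M+3},\qquad q_0=T^{-\nu},\qquad
w(\vec n)=\frac{k^2}{\pi q_0^2}\,u\!\left(\frac{q^2}{q_0^2}\right).
\end{equation}
The function $u$ vanishes outside $[1,2]$, and on this interval
\begin{equation}
u(s)=\sum_{l=0}^M(2l+1)L_l(-3)L_l(2s-3),
\end{equation}
where $L_l$ are the Legendre polynomials. This is the standard kernel of polynomial extrapolation to $s=0$. By orthogonality $\int u(s)s^l\,ds=\delta_{l0}$ for $0\le l\le M$. Since a thin ring has $d\Omega=\pi\,d(q^2)/k^2$, we have $\int w\,d\Omega=1$ and $\int|w|\,d\Omega\le C$.

If the photons of one pulse arrive in the directions $\vec n_j$, we define
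\begin{equation}
Y=\sum_j\frac{w(\vec n_j)}{\kappa\,\mathcal P(\vec n_j)},\qquad X=\sqrt{\max(Y,0)} .
\label{XY}
\end{equation}
The weight depends neither on the interaction nor on the shape of the condensate. For $M=0$ it is constant in the ring.

Our main result is the following. There is a number $b$, the same for all states obeying (\ref{states}), such that
\begin{equation}
\|X-N_0-b\|\le\varepsilon\equiv C\left(\Lambda\,T^{1+\nu}\sqrt{\ln T}+\frac{k\,T^{\nu}}{\sqrt\kappa}\right),
\qquad |b|\le C\,T^{1+4\nu}.
\label{main}
\end{equation}
The second term in $\varepsilon$ is the photon shot noise. It is smaller than the first when $\kappa\ge k^2/T^2$, which we assume in the discussion. For a fixed potential and $K$ a power of $N$, the error is then $N^{(1+\nu)/3}$ up to logarithms. This is $N^{4/9}$ for $M=0$, and the exponent tends to $1/3$ as $M$ grows. For every $\alpha<1/6$ a sufficiently large $M$ gives $\varepsilon=o(N^{1/2})$.

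The derivation uses two groups of estimates. The first concerns the Hartree operator and is proved in Appendix A:
\begin{gather}
\varphi(\vr)^2\le Ce^{-cr^2},\qquad \bar N_0=N[1-(T/T_c)^3]+O(T^2),\qquad \Tr(\gamma+\gamma^2)\le CN,
\label{basic}\\
\Tr[(\gamma+\gamma^2)f^2]\le CT^2\ln T\,\sup_z\int f(\vr)^2\,d^2r_\perp ,
\label{tube}\\
|\Tr\gamma e^{-i\vq\cdot\vr}|\le CT/q^4\qquad(T^{-1/2}\le q\le1).
\label{debye}
\end{gather}
Here $f$ is any real function.

The second concerns the interacting gas and is proved in Appendix B. Suppose that $f$, $\nabla f$ and $\nabla^2f$ are bounded by constants. Let $a=f-\chi P$ with $\chi=0$ or $1$, and let $A=\sum_ia^{(i)}$. Then in every state obeying (\ref{states})
\begin{equation}
\langle(A-m_a)^4\rangle^{1/4}\le C\big(S_a\sqrt\Lambda+T\Lambda\big),
\label{conc}
\end{equation}
where
\begin{equation}
m_a=\bar N_0\langle\varphi|a|\varphi\rangle+\Tr\gamma f,\qquad
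S_a^2=NT\langle\varphi|a^2|\varphi\rangle+\Tr[(\gamma+\gamma^2)f^2].
\label{mS}
\end{equation}
The first term in $S_a^2$ accounts for the interference of the condensate with its thermal excitations. For a generic $a$ it is $T$ times larger than $N$. The ring is chosen so as to suppress it.

We first expand the signal. Let
\begin{equation}
\bar\rho(\vq)=\bar N_0\langle\varphi|e^{-i\vq\cdot\vr}|\varphi\rangle+\Tr\gamma e^{-i\vq\cdot\vr},
\qquad \eta=\rho-\bar\rho,\qquad J=\int w|\bar\rho|^2d\Omega .
\end{equation}
Clearly $|\bar\rho|\le N$. Applying (\ref{conc}) to $a=\cos\vq\cdot\vr$ and $a=\sin\vq\cdot\vr$, we get in the ring
\begin{equation}
\langle|\eta(\vq)|^4\rangle^{1/2}\le CT^4\Lambda .
\label{eta}
\end{equation}
From now on $f$ denotes the particular function
\begin{equation}
f(\vr)=J^{-1/2}\re\int w\,\bar\rho^{\,*}e^{-i\vq\cdot\vr}d\Omega ,
\label{window}
\end{equation}
and $F=\sum_if(\vr_i)$. Then $F=\sqrt J+D$, where $D=J^{-1/2}\re\int w\bar\rho^{\,*}\eta\,d\Omega$. The mean of $Y$ for given positions is exactly
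\begin{equation}
\bar Y=\int w|\rho|^2d\Omega=F^2-D^2+\int w|\eta|^2d\Omega .
\label{Ybar}
\end{equation}

Next we show that $f$ is a window which is flat on the condensate. Let $\Phi(\vr)=\int we^{-i\vq\cdot\vr}d\Omega$. Since $q_z=-q^2/2k$, the azimuthal average of the exponential is
\begin{equation}
J_0\!\left(r_\perp\sqrt{q^2-q^4/4k^2}\right)e^{iq^2z/2k},
\end{equation}
with $J_0$ the Bessel function. For $q\le1$ its $l$-th derivative with respect to $q^2$ is bounded by $C(1+r)^{2l}$, $l\le M+1$. Taylor's formula and the moments of $u$ give
\begin{equation}
|\Phi(\vr)-1|\le C\epsilon_1(1+r)^{2M+2},\qquad \epsilon_1=q_0^{2M+2}=T^{4\nu-2}.
\label{flat}
\end{equation}
By (\ref{debye}), the thermal part of $\bar\rho$ in the ring is at most $CT^{1+4\nu}\le CN\epsilon_1$. The condensate part contributes $\bar N_0^2\iint\varphi(\vr)^2\varphi(\vr\,')^2\Phi(\vr-\vr\,')$ to $J$, and $\bar N_0\,\varphi^2*\Phi$ to the integral in (\ref{window}). With the Gaussian bound on $\varphi$ we obtain
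\begin{equation}
J=\bar N_0^2[1+O(\epsilon_1)],\qquad \langle\varphi|(f-1)^2|\varphi\rangle\le C\epsilon_1^2,\qquad
|\Tr\gamma f|\le CT^{1+4\nu}.
\label{fprop}
\end{equation}
In particular $f$, $\nabla f$ and $\nabla^2f$ are bounded by constants.

The window is also narrow in the transverse plane. At fixed $z$, Eq.~(\ref{window}) is the real part of a Fourier integral over $\vq_\perp$. Its amplitude is at most $C/q_0^2$ and is supported on an area of order $q_0^2$. By Parseval's identity
\begin{equation}
\sup_z\int f^2d^2r_\perp\le C/q_0^2 .
\label{narrow}
\end{equation}

We now apply (\ref{conc}) to $a=f-P$, for which $A=F-N_0$ and $a\varphi=(f-1)\varphi$. Define $b=m_a$. Equation (\ref{fprop}) gives $|b|\le CT^{1+4\nu}$. Equations (\ref{tube}), (\ref{fprop}) and (\ref{narrow}) give
\begin{equation}
S_a^2\le C\big(T^{8\nu}+T^{2+2\nu}\ln T\big).
\end{equation}
Since $\nu\le1/3$, the second term dominates, and
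\begin{equation}
\|F-N_0-b\|\le C\Lambda\,T^{1+\nu}\sqrt{\ln T}.
\label{FN}
\end{equation}

It remains to compare $X$ with $F$. They commute, so they can be treated as ordinary random variables. By (\ref{poisson}), the variance of $Y$ for given positions is $\int w^2|\rho|^2d\Omega/\kappa\mathcal P$. Therefore
\begin{equation}
\|Y-\bar Y\|\le\frac{CNk}{q_0\sqrt\kappa},\qquad
\|D^2\|+\Big\|\int w|\eta|^2d\Omega\Big\|\le CT^4\Lambda ,
\label{noise}
\end{equation}
where the second bound follows from (\ref{eta}) and Minkowski's inequality. Moreover,
\begin{equation}
|X-F|\le\frac CN\big(|Y-F^2|+D^2\big).
\label{XF}
\end{equation}
For $F\ge\sqrt J/2$ this follows from $|X-F|\le|Y-F^2|/F$. For $F<\sqrt J/2$ we have $|D|\ge cN$. Since $|F|\le CN$, in this case $|X-F|\le|Y-F^2|^{1/2}+2|F|\le|Y-F^2|/N+CN$, and (\ref{XF}) holds again.

Equations (\ref{Ybar}), (\ref{noise}) and (\ref{XF}) give $\|X-F\|\le C(T\Lambda+k/q_0\sqrt\kappa)$. Together with (\ref{FN}) this proves (\ref{main}).

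For $M=0$ the factor $1/\mathcal P$ in (\ref{XY}) may be omitted. This replaces $w$ by $w\mathcal P=w[1+O(q_0^2)]$, which preserves (\ref{flat}) and all the other bounds. In that case $Y$ is proportional to the plain number of photons in the ring.

\section{The variance}

The standard deviation $\delta B=\min_x\|B-x\|$ obeys the triangle inequality, also for operators that do not commute. Hence (\ref{main}) gives at once
\begin{equation}
|\delta X-\delta N_0|\le\varepsilon .
\label{var}
\end{equation}
A similar relation holds for the count itself. We rewrite (\ref{Ybar}) as $\bar Y=2\sqrt JF-J+\int w|\eta|^2d\Omega$ and use (\ref{FN}) and (\ref{noise}). The result is
\begin{equation}
\Big|\frac{\delta Y}{2\sqrt J}-\delta N_0\Big|\le C\varepsilon,\qquad \sqrt J=\bar N_0[1+o(1)].
\label{varY}
\end{equation}
Whenever $\delta N_0\gg\varepsilon$, the variance of the count is thus $4\bar N_0^2\,\delta^2N_0$ to leading order. For the canonical state with any fixed potential we show in Appendix C that $\delta N_0\ge cN^{1/2}$. In this case $\delta X/\delta N_0\to1$, already for the plain count.

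The light gives the whole distribution as well. The operator $F'=N_0+\sum_i(QfQ)^{(i)}$ commutes with $N_0$, and by (\ref{fprop}) $\|F-F'\|_{\rm op}\le CN\epsilon_1\le CT^{1+4\nu}$. We pass from $X$ to $F$, from $F$ to $F'$, and from $F'$ to $N_0$. The first and last steps compare commuting operators, and in the middle step we use $\|e^{isF}-e^{isF'}\|_{\rm op}\le|s|\,\|F-F'\|_{\rm op}$. For all real $s$ we obtain
\begin{equation}
\big|\langle e^{isX}\rangle-\langle e^{isN_0}\rangle\big|\le C|s|\big(\varepsilon+T^{1+4\nu}\big).
\label{char}
\end{equation}
For $M\ge6$ we have $T^{1+4\nu}=o(N^{1/2})$, and the offset $b$ can be dropped. If also $\varepsilon=o(N^{1/2})$, then $X$ and $N_0$ have the same limiting distribution on the scale $N^{1/2}$, whatever that distribution is. The rule (\ref{XY}) does not involve $N$. The bound $\|X-N_0\|\le\varepsilon+CT^{1+4\nu}$ and Eq.~(\ref{char}) therefore extend to mixtures of states with different $N$.

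Let us return to the comparison made in Ref.~\cite{IRL} for the ideal gas. A nonfluctuating condensate is obtained by conditioning $\Gamma_T$ on the number of excited atoms. We choose the most probable value within two standard deviations of $\Tr\gamma$, so that $K\le N$. A Poissonian condensate is obtained by keeping this thermal cloud and drawing $N_0$ from a Poisson distribution of mean $\bar N_0$, cut off at the distance $N^{2/3}$. For the other two states we use the known asymptotic variances \cite{Politzer,Navez}, with the microcanonical $T$ defined by the canonical mean energy. For $M\ge6$ we find
\begin{equation}
\frac{\delta^2X}{T^3}\longrightarrow
\begin{cases}
0 & \text{nonfluctuating},\\[2pt]
\zeta(2)-\dfrac{3\zeta(3)^2}{4\zeta(4)}\approx0.64 & \text{microcanonical},\\[8pt]
\zeta(2)\approx1.64 & \text{canonical},\\[2pt]
\zeta(3)\,[(T_c/T)^3-1] & \text{Poissonian}.
\end{cases}
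\label{table}
\end{equation}
The first three lines hold for every $M$, including the plain count. The microcanonical and nonfluctuating condensates are now separated at leading order, and so are the microcanonical and canonical ones.

In an interacting gas one may prefer to define the condensate by the leading eigenvector of the one-body density matrix of $\Gamma$. Let $N_{\rm PO}$ be the number of atoms in this orbital. We show in Appendix C that
\begin{equation}
\|N_{\rm PO}-N_0\|\le CT\Lambda .
\label{PO}
\end{equation}
Equations (\ref{main}), (\ref{var}) and (\ref{varY}) thus hold for $N_{\rm PO}$ too.

\section{The limit of precision}

During a sudden pulse the atoms do not move, so the distribution of any signal depends only on their positions. Let $X'$ be any such signal, for instance any function of a perfect image taken in the trap. We show that in the canonical state
\begin{equation}
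\|X'-N_0\|\ge cT .
\label{lower}
\end{equation}
The argument is of the Chapman-Robbins type \cite{CR}. A small kick changes $N_0$ but leaves the positions unchanged.

Replacing $X'$ by its mean for given positions can only decrease the error. We may therefore assume that $X'$ is a function of the positions. Let
\begin{equation}
\Gamma_\lambda=e^{i\lambda\sum_iz_i}\,\Gamma_T\,e^{-i\lambda\sum_iz_i},\qquad \lambda^2=T/N .
\end{equation}
The center of mass separates exactly in a harmonic trap \cite{Kohn}. Its motion along $z$ is that of a thermal oscillator, which the kick displaces by an amplitude $\omega$ with $|\omega|^2=N\lambda^2/2$. For an oscillator with number operator $n$ and displacement operator $\mathcal D$,
\begin{equation}
\Tr\big(x^n\mathcal D\,y^n\mathcal D^\dagger\big)=\frac1{1-xy}\exp\left[-|\omega|^2\frac{(1-x)(1-y)}{1-xy}\right],\qquad xy<1 .
\end{equation}
With $x=e^\beta$ and $y=e^{-2\beta}$ this gives $\Tr\Gamma_T^{-1}\Gamma_{\lambda}^2=\exp(N\lambda^2\sinh\beta)\le C$. By the Schwarz inequality, for $B=X'-N_0$,
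\begin{equation}
|\Tr B\Gamma_{\pm\lambda}|\le\|B\|\,\big(\Tr\Gamma_T^{-1}\Gamma_{\pm\lambda}^2\big)^{1/2}\le C\|B\| .
\label{schwarz}
\end{equation}

Let $\gamma_1$ be the one-body density matrix of $\Gamma_T$. The mean of $N_0$ in the state $(\Gamma_\lambda+\Gamma_{-\lambda})/2$ is
\begin{equation}
\langle\varphi\cos\lambda z|\gamma_1|\varphi\cos\lambda z\rangle+\langle\varphi\sin\lambda z|\gamma_1|\varphi\sin\lambda z\rangle .
\label{kick}
\end{equation}
By parity, $\varphi\sin\lambda z$ is orthogonal to $\varphi$, and its norm is $O(\lambda)$. The vector $\varphi\cos\lambda z$ equals $[1-\lambda^2\langle\varphi|z^2|\varphi\rangle/2+O(\lambda^4)]\varphi$ plus an orthogonal vector of norm $O(\lambda^2)$. By Eq.~(\ref{modes}) below, $\langle N_0\rangle\ge cN$, while every orbital orthogonal to $\varphi$ has the occupation $o(N)$. Hence (\ref{kick}) equals
\begin{equation}
\langle N_0\rangle-\lambda^2\langle\varphi|z^2|\varphi\rangle\langle N_0\rangle+o(N\lambda^2)\le\langle N_0\rangle-cT .
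\end{equation}
We have used the uncertainty relation and $\langle\varphi|p^2|\varphi\rangle\le2e_0\le C$.

The mean of $X'$ is not changed by the kick, so the mean of $B$ changes by at least $cT$. Together with (\ref{schwarz}) and $|\Tr B\Gamma_T|\le\|B\|$, this proves (\ref{lower}). For a fixed potential, Eqs.~(\ref{main}) and (\ref{lower}) show that the best possible exponent of the error is $1/3$.

\section{Conclusions}

The light scattered into a ring of small angles measures the number of condensed atoms with an error that is asymptotically smaller than $N^{1/2}$. A plain count gives the variance of the condensate number. A weighted count gives its distribution, with a precision arbitrarily close in the exponent to the best that a sudden pulse allows. These statements hold in the presence of interactions, in the canonical state and in typical microcanonical states.

The required pulse is weak. At $\kappa=k^2/T^2$ and unit efficiency, $N$ independent atoms would scatter only $O(k^2N^{1/3})$ photons in all directions. We have not analyzed the state of the gas after the pulse, nor technical noise and multiple scattering.

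Our results are asymptotic. The constants have not been optimized, and the weights grow quickly with $M$. The proof does not cover the vicinity of $T_c$, the Thomas-Fermi limit $g\to\infty$, or potentials with a range shorter than the thermal wavelength, such as those of the Gross-Pitaevskii limit. Only the estimates of Appendices A--C depend on the form of the interaction, and extending them to these regimes is the natural next step.

\appendix

\section{The Hartree gas}

Consider the even probability measures $\mu$ with second moment below a sufficiently large, $N$-dependent bound. They form a convex, weakly compact set. The map that takes $\mu$ to the normalized canonical density for $h_0+v*\mu$ sends this set into itself, because $0\le v*\mu\le v(0)$. It is continuous, since $v$ is continuous and vanishes at infinity. The Schauder-Tychonoff theorem gives a solution of (\ref{hartree}), and we fix any such solution.

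We have $U\ge0$ and $\int U\le g$. The Gaussian trial function gives $e_0\le C$. By the Feynman-Kac and Mehler formulas,
\begin{equation}
0\le e^{-\tau h}(\vr,\vr)\le e^{-\tau h_0}(\vr,\vr)=(2\pi\sinh\tau)^{-3/2}e^{-r^2\tanh(\tau/2)} .
\label{mehler}
\end{equation}
Since $\varphi(\vr)^2\le e^{e_0}e^{-h}(\vr,\vr)$, the first bound in (\ref{basic}) follows.

Let $\epsilon_n$ be the eigenvalues of $h'$, let $N_n$ be their occupations, and let $\Gamma_0$ be the canonical state of independent bosons with this spectrum. The partition function increases with the number of atoms, so the probability of $N_n\ge l$ is at most $e^{-l\beta\epsilon_n}$. Thus $\langle N_n\rangle_0\le(e^{\beta\epsilon_n}-1)^{-1}\le C\sum_{1\le j\le T}e^{-j\beta\epsilon_n}$ for $\epsilon_n>1$. For $\epsilon_n\le1$ we use $\langle N_n\rangle_0\le N\le Ne^{1-\epsilon_n}$. With (\ref{mehler}) we get $N\mu(\vr)\le C(N+T^{3/2})$. Hence $0\le U\le C$, independently of $v(0)$.

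It follows that the gap $\Delta=\epsilon_1$ is at least $c$. Otherwise there would be a sequence of such potentials with gaps tending to zero. A subsequence converges weakly-$*$ in $L^\infty$. Since $h_0^{-1/2}$ is compact, the resolvents converge in norm. The limiting Schr\"odinger operator would have a degenerate ground state, which is impossible.

For $\tau\ge1$ we have $Qe^{-\tau h'}\le e^{-\Delta(\tau-1)}e^{-h'}$. Together with (\ref{mehler}) this gives
\begin{equation}
(Qe^{-\tau h'})(\vr,\vr)\le
\begin{cases}C\tau^{-3/2}e^{-c\tau r^2}, & \tau\le1,\\ Ce^{-\Delta\tau}e^{-cr^2}, & \tau>1.\end{cases}
\label{kernel}
\end{equation}
We insert this bound, with $\tau=j\beta$, into
\begin{equation}
\gamma=\sum_{j\ge1}Qe^{-j\beta h'},\qquad \gamma+\gamma^2=\sum_{j\ge1}j\,Qe^{-j\beta h'} .
\end{equation}
Integration over $\vr$ gives $\Tr(\gamma+\gamma^2)\le C\sum_{j\le T}T^3/j^2+CT^2\le CN$. Taking the maximum over $\vr_\perp$ and integrating over $z$ gives $C\sum_{j\le T}T^2/j+CT^2$, which proves (\ref{tube}). Since $h'-h_0$ is bounded, $\Tr e^{-\tau h'}=\tau^{-3}[1+O(\tau)]$ for $\tau\le1$. Therefore $\Tr\gamma=\zeta(3)T^3+O(T^2)$, which completes (\ref{basic}).

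In (\ref{debye}), the terms with $\tau>1$ contribute $O(T)$. So does the removal of $Q$ from the terms with $\tau\le1$. In the latter terms $e^{\tau e_0}\le C$. By (\ref{mehler}) and the convexity of the trace of the exponential,
\begin{equation}
\big|\Tr(e^{-\tau h}-e^{-\tau h_0})e^{-i\vq\cdot\vr}\big|\le\Tr(e^{-\tau h_0}-e^{-\tau h})\le\tau\Tr Ue^{-\tau h_0}\le C\tau^{-1/2}.
\end{equation}
The sum of these errors over $j\le T$ is again $O(T)$. Finally,
\begin{equation}
\Tr e^{-\tau h_0}e^{-i\vq\cdot\vr}=\frac{e^{-(q^2/4)\coth(\tau/2)}}{[2\sinh(\tau/2)]^{3}}\le\tau^{-3}e^{-q^2/2\tau}.
\end{equation}
The last function has a single maximum, so its sum over $\tau=j\beta$ is at most $4T/q^4+C/q^6$. This proves (\ref{debye}).

We shall also use the representation of $\Gamma_0$ in which the condensate is a reservoir for the excited states \cite{Navez,CD}. The occupations $N_n$, $n\ge1$, are independent geometric variables with means $\gamma_n=(e^{\beta\epsilon_n}-1)^{-1}$, conditioned on $\sum_{n\ge1}N_n\le N$. By (\ref{basic}) and Chebyshev's inequality, this event has the probability $1-O(1/N)$. Hence
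\begin{equation}
\Tr\exp\Big(-\beta\sum_ih'^{(i)}\Big)\ge\frac\Xi2,\qquad \Xi=\prod_{n\ge1}(1-e^{-\beta\epsilon_n})^{-1},
\label{Xi}
\end{equation}
and the mean of a nonnegative function of these occupations is at most twice its mean for independent variables.

\section{Moments of one-body operators}

We prove (\ref{conc}) in three steps. We compare the partition functions of the interacting and Hartree gases, reduce the exponential moments of $A$ to the Hartree gas, and estimate them there. Related estimates were obtained for condensates at low temperature in Ref.~\cite{NR}, and for the grand canonical gas on a torus in Ref.~\cite{DNN}.

\subsection{The partition function}

We complete the square in the interaction, as is usual for positive definite potentials \cite{Seiringer,DS}. This gives $H=H_0+W$, where
\begin{equation}
H_0=\sum_ih^{(i)}-\frac{v(0)}2-\frac N2\int U\mu\,d^3r,\qquad
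W=\frac1{2N}\int\frac{d^3q}{(2\pi)^3}\,\tilde v(\vq)\,|\rho(\vq)-\langle\rho(\vq)\rangle_0|^2\ge0 .
\label{split}
\end{equation}
It also shows that $V\le W+\sum_iU(\vr_i)\le W+CN$.

Let $e_{nm}$ be the matrix elements of $e^{-i\vq\cdot\vr}$ between real eigenfunctions of $h$. Since $\Gamma_0$ is diagonal in the occupations, the variance of $\rho(\vq)$ in this state is
\begin{equation}
\delta^2\Big[\sum_{n\ge1}(e_{nn}-e_{00})N_n\Big]+\sum_{n\ne m}|e_{nm}|^2\langle N_m(N_n+1)\rangle_0 .
\end{equation}
The first term is at most $C\Tr(\gamma+\gamma^2)$. The terms linear in $N_m$ sum to at most $N$. The products with $n,m\ge1$ sum to at most $2\Tr\gamma^2$. The products containing $N_0$ sum to at most
\begin{equation}
CN\langle\varphi|e^{i\vq\cdot\vr}\gamma e^{-i\vq\cdot\vr}|\varphi\rangle\le\frac{CNT}{1+q^2}.
\end{equation}
Here we have used $\gamma\le TQ/h'\le CT(1+p^2)^{-1}$, the inequality $1+q^2\le2(1+|\vec p-\vq|^2)(1+p^2)$, and $\langle\varphi|p^2|\varphi\rangle\le C$.

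Now $\tilde v\le g$ and $\int\tilde v\,d^3q=(2\pi)^3v(0)$. Splitting the integral at $q=v(0)^{1/3}$, we get $\int\tilde v\,d^3q/(1+q^2)\le Cv(0)^{1/3}$. Thus $\beta\langle W\rangle_0\le C[\beta v(0)+v(0)^{1/3}]\le C\sigma$, by the last condition in (\ref{pot}). With $Z_0=\Tr e^{-\beta H_0}$, the Peierls-Bogolyubov inequality gives
\begin{equation}
Z\ge Z_0\,e^{-C\sigma}.
\label{ZZ}
\end{equation}

\subsection{Reduction to the Hartree gas}

We claim that for $|t|\le\beta$
\begin{equation}
\Tr e^{tA}e^{-\beta H}\le C\,\Tr e^{-\beta H_0+tA}.
\label{reverse}
\end{equation}
The operator $a$ is bounded on the form domain of $h_0$. Hence $H_s=e^{sA}He^{-sA}$ is well defined as a quadratic form. We first bound its Hermitian part, $\re H_s$, for $|s|\le\beta$.

Since $[P,h]=0$,
\begin{equation}
[a,[a,h]]=-|\nabla f|^2-\chi\big[P,\ \nabla f\cdot\nabla+\tfrac12\nabla^2f\big].
\end{equation}
This operator is bounded by a constant, and so is $[a,[a,U]]$. The first commutator $[a,h_0]$ is anti-Hermitian. Taylor's formula therefore gives $\re(e^{sa}h_0e^{-sa})\ge h_0-Cs^2$.

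For a pair of atoms let $G=v(\vr_1-\vr_2)^{1/2}$. Then $[a^{(1)}+a^{(2)},G]=-\chi[P^{(1)}+P^{(2)},G]$. This commutator is anti-Hermitian and bounded by a constant, because $\|GP^{(1)}\|_{\rm op}^2\le g\sup\varphi^2$. So $e^{sA}Ge^{-sA}=G+G_1+iG_2$, with Hermitian operators $G_1=O(s^2)$ and $G_2=O(s)$. Squaring, we obtain
\begin{equation}
\re\big(e^{sA}G^2e^{-sA}\big)=(G+G_1)^2-G_2^2\ge(1-s^2)G^2-Cs^2 .
\end{equation}
We sum over the atoms and the pairs, and use $V\le W+CN$ and $W\ge0$:
\begin{equation}
\re H_s\ge H-s^2V-CNs^2\ge H_0-CNs^2 .
\label{ReH}
\end{equation}

Let $R(s)=e^{stA}e^{-s\beta H}$ for $0\le s\le1$. It obeys $R'=(tA-\beta H_{st})R$. Since $\beta Nt^2\le C$, Eq.~(\ref{ReH}) shows that the Hermitian part of the generator is at most $-L$, where $L=\beta H_0-tA-C$. Let $l_1\le l_2\le\dots$ be the eigenvalues of $L$. For $\Psi$ in the $n$-th antisymmetric tensor power of the $N$-atom space, the squared length of $R(s)^{\otimes n}\Psi$ has a logarithmic derivative not larger than $-2(l_1+\dots+l_n)$. Hence, for every $n$, the product of the $n$ largest singular values of $R(1)$ is at most $e^{-l_1-\dots-l_n}$.

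By Weyl's majorization lemma \cite{Simon}, such inequalities between the products of two decreasing sequences imply the same inequalities between their sums. Thus $\Tr R(1)\le\Tr e^{-L}$, which is (\ref{reverse}).

\subsection{The Hartree estimate}

Write $Qa\varphi=d\,\psi$, with $d\ge0$ and $\psi$ a unit vector orthogonal to $\varphi$. For any $c_1>0$,
\begin{equation}
t(QaP+PaQ)\le c_1\beta|\psi\rangle\langle\psi|+\frac{Tt^2d^2}{c_1}P .
\end{equation}
Therefore $ta\le\xi+y$, where the number $\xi$ and the operator $y$ are
\begin{equation}
\xi=t\langle\varphi|a|\varphi\rangle+\frac{Tt^2d^2}{c_1},\qquad
y=Q(tf-\xi)Q+c_1\beta|\psi\rangle\langle\psi| .
\end{equation}
We take $c_1$ small, and then $|t|\le c\beta$ with $c$ small, so that $\|y\|_{\rm op}\le\beta\Delta/4$.

The operator $y$ acts only on the excited states. We drop the restriction on the number of excited atoms and apply the Golden-Thompson inequality, $\Tr e^{B_1+B_2}\le\Tr e^{B_1}e^{B_2}$, in their Fock space. With (\ref{Xi}) and $x=e^y-1$ we find
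\begin{equation}
\frac{\Tr e^{-\beta H_0+tA}}{Z_0}\le\frac{2e^{\xi N}}{\Xi\,\det_Q(1-e^{-\beta h'}e^y)}=\frac{2e^{\xi N}}{\det(1-\gamma^{1/2}x\gamma^{1/2})}.
\label{det}
\end{equation}
Since $\gamma\le T/\Delta$, the norm of $\gamma^{1/2}x\gamma^{1/2}$ is at most $1/2$. We use $-\ln(1-s)\le s+s^2$ for $|s|\le1/2$, together with $x\le y+y^2$, $x^2\le2y^2$ and $\Tr(\gamma x)^2\le\Tr\gamma^2x^2$. This gives
\begin{equation}
-\ln\det(1-\gamma^{1/2}x\gamma^{1/2})\le\Tr\gamma y+2\Tr[(\gamma+\gamma^2)y^2].
\label{logdet}
\end{equation}
Here $\Tr\gamma y=t\Tr\gamma f-\xi\Tr\gamma+O(1)$ and
\begin{equation}
y^2\le3t^2Qf^2Q+3\xi^2+3c_1^2\beta^2|\psi\rangle\langle\psi| .
\end{equation}
The last term contributes $O(1)$ to (\ref{logdet}). Also $d^2\le\langle\varphi|a^2|\varphi\rangle$ and $\xi^2\le Ct^2\langle\varphi|a^2|\varphi\rangle$. The logarithm of (\ref{det}) is therefore at most $C+tm_a+Ct^2S_a^2$, with $m_a$ and $S_a$ given by (\ref{mS}).

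Combining this with (\ref{states}), (\ref{ZZ}) and (\ref{reverse}), we arrive at
\begin{equation}
\big\langle e^{t(A-m_a)}\big\rangle\le\exp\big(C\Lambda+Ct^2S_a^2\big),\qquad |t|\le c\beta .
\end{equation}
Take $t=\pm t_0$ with $t_0=\min(c\beta,\sqrt\Lambda/S_a)$. The probability of $|A-m_a|>s$ is then at most $2e^{C\Lambda-t_0s}$. Hence $\langle(A-m_a)^4\rangle^{1/4}\le C\Lambda/t_0$, which proves (\ref{conc}).

\section{Properties of the states}

\emph{Occupations of the orbitals.} Let $N_\psi$ be the number of atoms in an orbital $\psi$ orthogonal to $\varphi$. Equations (\ref{det}) and (\ref{logdet}), with $\xi=0$ and $y=c_1\beta|\psi\rangle\langle\psi|$, give $\Tr e^{-\beta H_0+c_1\beta N_\psi}\le CZ_0$. The relative entropy of $\Gamma$ with respect to $\Gamma_T$ is at most $\ln K$. The Gibbs variational principle, $H\ge H_0$ and (\ref{ZZ}) then give $c_1\beta\langle N_\psi\rangle\le\ln K+C\sigma$. We also apply (\ref{conc}) to $a=-P$. Thus
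\begin{equation}
n_*\equiv\sup_{\psi\perp\varphi}\langle N_\psi\rangle\le CT\Lambda,\qquad \langle N_0\rangle=\bar N_0+o(N).
\label{modes}
\end{equation}

\emph{The Penrose-Onsager orbital.} Let $\varphi'=\varphi\cos\vartheta+\psi\sin\vartheta$, $0\le\vartheta\le\pi/2$, be the leading eigenvector of the one-body density matrix $\gamma_1$ of $\Gamma$. Its eigenvalue $n_1$ is at least $\langle N_0\rangle\ge cN$. We have $n_1\sin\vartheta=\langle\psi|\gamma_1|\varphi'\rangle\le\sqrt{n_*n_1}$, so $\sin^2\vartheta\le Cn_*/N$. In terms of the annihilation operators of the two orbitals,
\begin{equation}
N_{\rm PO}-N_0=\sin^2\vartheta\,(N_\psi-N_0)+\sin\vartheta\cos\vartheta\,(\hat a_\psi^\dagger\hat a_\varphi+\hat a_\varphi^\dagger\hat a_\psi).
\end{equation}
The norm of the right-hand side is at most $N\sin^2\vartheta+2\sin\vartheta\sqrt{N(n_*+1)}\le C(n_*+1)$. This proves (\ref{PO}).

\emph{The size of the canonical fluctuations.} Let $v$ be fixed. By (\ref{split}) and (\ref{ZZ}), the relative entropy of $\Gamma_T$ with respect to $\Gamma_0$ is bounded by an $N$-independent number. The interval $|N_0-\langle N_0\rangle|\le2\delta N_0$ has a probability of at least $3/4$ in $\Gamma_T$. By the monotonicity of relative entropy, its probability in $\Gamma_0$ is bounded away from zero.

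The independent occupations of Appendix A have the total variance $\Tr(\gamma+\gamma^2)\ge cN$. Their absolute third central moments sum to at most $C\Tr(\gamma+\gamma^3)\le CT^4$. By the Berry-Esseen theorem, the probability of the interval in $\Gamma_0$ is at most $C(\delta N_0/N^{1/2}+T^{-1/2})$. Hence $\delta N_0\ge cN^{1/2}$, with $c$ depending on $v$.

\emph{Energy shells.} Since $V\ge0$, we have $\ln\Tr e^{-\beta H/2}\le CN$, and the Gaussian product state gives $\ln Z\ge-CN$. The energies above $N^2$ therefore have an exponentially small canonical weight. There are at most $N^2$ unit shells below this value. For any $s>2$, the shells with $p<N^{-s}$ thus have the total weight $O(N^{2-s})$. All other shells have $K\le e^\beta N^s$.

For the ideal gas the energy of the independent occupations has a variance of order $T^5$, and the absolute third central moments sum to $O(T^6)$. The Berry-Esseen error is thus $O(T^{-3/2})$. Let $E$ be a level within $T^{5/2}$ of the mean. For a sufficiently large constant $C_1$, the interval $(E-C_1T,E]$ has a weight of at least $cT^{-3/2}$. One of its levels then has a weight of at least $cT^{-5/2}$. The degeneracy does not decrease with the energy, because the creation operator of a center-of-mass quantum is injective. Hence the level $E$ also has a weight of at least $cT^{-5/2}$, and $K\le CT^{5/2}$.

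\end{document}
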